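# Sharp universal laws of heterogeneous condensation on centers with an arbitrary spectrum of activities in dynamic conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Condensation on heterogeneous centers with an arbitrary spectrum of activities is studied under a linearly growing ideal supersaturation. The kinetics is reduced to a differential inequality in which the activity spectrum does not appear. The form of the size spectrum is proved to lie between the Gaussian and the exact pseudohomogeneous form, and neither boundary can be improved. The numbers of droplets on all sorts of centers are found from one explicit scalar equation. For every activity spectrum its error is equivalent to a change of less than 11% in the rate of the external action. For wide size spectra the equation attains the best accuracy possible for a law additive over the centers.

## 1 Introduction

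This paper develops the theory of Kurasov [1], which describes condensation on centers with continuously distributed activity when the metastability is created gradually. That theory treats a constant or polynomial density of activities and has two results. The first is the second iteration for the numbers of droplets. The second is an approximately universal form of the size spectrum. For a constant density with a special cut-off, this form is said to lie between the Gaussian and the pseudohomogeneous one. The assertion is illustrated numerically, but its proof is not given.

The iteration method for one sort of centers goes back to [2], and the universal solution without exhaustion of the centers is described in [3]; see also the review [4]. Later approximations to this solution were tested numerically [5]. Several sorts were treated in [6] one after another, the earlier droplets being replaced by monodisperse peaks. In cloud physics, where the laws of growth and activation are different, Twomey [7] introduced two-sided estimates of the balance at the maximum of the supersaturation. We borrow this idea. The later formulas for general populations of nuclei [8, 9] are approximations whose accuracy is assessed numerically. To our knowledge, no error bound independent of the activity spectrum has been proved for the kinetics of [1].

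Here the activity spectrum may be discrete, continuous, multimodal or long-tailed. We obtain the optimal boundaries for the form of the size spectrum (Statement 1) and explicit equations with uniform errors for the peak supersaturation and the numbers of droplets (Statement 2). We also find the limit of accuracy of all equations of this kind (Statement 3).

The physical model is that of [1]:

- nucleation is quasistationary, with a rate exponential in the supersaturation and in the activity;
- the vapor is consumed by supercritical droplets in the free-molecular regime;
- the system is spatially uniform, and each center carries at most one droplet;
- the ideal supersaturation is linearized.

No further approximation is made. The exposition is arranged as follows:

- Sections 2 and 3 formulate the equations and establish their solvability.
- Section 4 deals with the universal form.
- Section 5 gives the numbers of droplets.
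- Section 6 proves optimality and treats the spectrum of [1].

Let $\zeta$ and $\Phi$ be the real and the ideal supersaturation, and let $\Phi_*$ be the base point of the linearizations. Put $\Gamma=-\Phi_*\,d\Delta F/d\zeta$, where $\Delta F$ is the activation barrier in thermal units. Time is replaced by the coordinate $z$ in which a droplet born at $x$ contains $(z-x)^3$ molecules. We write
$$
\delta=\Gamma(\zeta-\Phi_*)/\Phi_*,\qquad cz=\Gamma(\Phi-\Phi_*)/\Phi_* .
$$
The constant $c>0$ is the rate of the external action. The activity $w$ is scaled so that a free center is occupied during $dz$ with probability $e^{w+\delta}dz$. Numbers per unit volume are measured in units of $n_\infty\Phi_*/(6\Gamma)$, where $n_\infty$ is the density of the saturated vapor.

## 2 The system of condensation equations

The fraction of free centers is
$$
\theta(z,w)=\exp\bigl(-e^wI(z)\bigr),\qquad I(z)=\int_{-\infty}^z e^{\delta(x)}dx. \tag{1}
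$$
We call $I$ the exposure. If the centers are distributed according to a positive measure $\eta(dw)$, the number of droplets is
$$
N(z)=\Psi(I(z)),\qquad \Psi(I)=bI+\int\bigl(1-e^{-e^wI}\bigr)\,\eta(dw). \tag{2}
$$
The optional term with $b\ge0$ describes inexhaustible centers, and $\Psi\not\equiv0$. The case $\Psi=bI$ is called pseudohomogeneous. The balance of the substance reads
$$
\delta=cz-G,\qquad G(z)=\frac16\int_{-\infty}^z(z-x)^3dN(x)=\frac12\int_{-\infty}^z(z-x)^2N(x)\,dx. \tag{3}
$$

Our only requirement on the spectrum is
$$
\int_{w<0}e^w\eta(dw)+\int_{w\ge0}(1+w^3)\,\eta(dw)<\infty. \tag{4}
$$
Since $1-e^{-a}$ is comparable with $\min(1,a)$, this is equivalent to $\int_{-\infty}^0x^2\Psi(e^x)dx<\infty$. The requirement is necessary: a finite $G$ vanishes at $-\infty$, so that $I\sim e^{cz}/c$ there.

The function $\Psi$ is smooth for $I>0$, increasing and concave, and $\Psi(0)=0$. Hence
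$$
I\Psi'(I)\le\Psi(I),\qquad \Psi(aI)\le a\Psi(I)\quad(a\ge1). \tag{5}
$$

The substitution $z\to cz$, $w\to w-\ln c$, $\eta\to\eta/c^3$, $b\to b/c^4$ reduces $c$ to 1. Multiplying the argument of $\Psi$ by a constant only shifts $z$ and $\delta$. In particular, the pseudohomogeneous solution has no essential parameters [3].

We shall repeatedly use an elementary fact. If $f>0$ is log-concave and integrable at $-\infty$, then $f(z)/\int_{-\infty}^zf$ does not increase, so $\int_{-\infty}^zf$ is log-concave too. Indeed, the reciprocal of this ratio is $\int_0^\infty f(z-x)/f(z)\,dx$, and the integrand does not decrease in $z$.

An activity spectrum is called *log-concave* if $\ln\Psi(e^x)$ is concave. This class contains the pseudohomogeneous case and one sort of centers. For $b=0$ it also contains all log-concave densities, because a convolution of log-concave functions is log-concave [10]. Some constants will be better in this class.

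## 3 Iteration procedure

Start from $G=0$ and substitute repeatedly into (1)–(3). Fix $Z$, take two bounded nonnegative functions $G,\tilde G$ on $(-\infty,Z]$, and put $\Delta(x)=\sup_{x'\le x}|G-\tilde G|$. The two exposures differ at most by the factor $e^{\Delta(x)}$, and neither exceeds $e^{cx}/c$. By (5),
$$
|\Psi(I)-\Psi(\tilde I)|\le\Delta(x)\,\Psi(e^{cx}/c).
$$
One iteration therefore replaces $\Delta(z)$ by at most $\int_{-\infty}^zM\Delta\,dx$, where $M(x)=\frac12(Z-x)^2\Psi(e^{cx}/c)$ is integrable by (4). After $n$ iterations the distance is multiplied by at most $(\int_{-\infty}^ZM)^n/n!$. So the solution exists on the whole axis and is unique.

The first iteration of [1, 2] also neglects the exhaustion of the centers. If $\Psi'(0)$ is finite, it gives
$$
\delta_1=cz-\Psi'(0)c^{-4}e^{cz},\qquad \int_{-\infty}^\infty e^{\delta_1}dz=c^3/\Psi'(0). \tag{6}
$$
The last value is the final exposure in the second iteration.

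For the exact solution put $v=e^\delta$, $p=\delta'$ and $h=-\delta''$. Then
$$
p'=-h,\qquad h'=N>0,\qquad N'=\Psi'(I)\,v. \tag{7}
$$
As $z\to-\infty$ we have $p\to c$, $z^2h\to0$ and $z^2N\to0$, since $N$ is monotone and $x^2N$ is integrable. The slope $p$ decreases to $-\infty$. Thus $\delta$ has one maximum, whose values carry the index $m$, and the final values $I_\infty$, $N_\infty$ are finite. From $v=\int_{-\infty}^z pv\,dx$ and (5) we get
$$
pI\le v\le cI,\qquad N'\le cN,\qquad N\le ch. \tag{8}
$$

The iterations converge uniformly when $c$ ranges over a compact subset of $(0,\infty)$, so $\delta$ is continuous in $c$. Concavity of $\delta$ gives a locally uniform exponential bound on the tail of $v$. Hence $I_\infty$ is continuous in $c$ as well.

## 4 Universal solution

The droplets on centers of activity $w$ are distributed over $x$ as $e^wv(x)\theta(x,w)$. Following [1], we call the common factor $v$ the size spectrum. We normalize it by its height and curvature at the maximum, rather than by its area as in [1]:
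$$
S(y)=v/v_m,\qquad y=\sqrt{h_m}\,(z-z_m). \tag{9}
$$
Let $S_0$ be this function for the exact pseudohomogeneous solution. For the first iteration (6) it equals $S_1=\exp(1+y-e^y)$.

**Statement 1.** *For every activity spectrum and all real $y$,*
$$
1-e^y\le(\ln S_0)'\le(\ln S)'\le-y. \tag{10}
$$
*Moreover, $N_\infty$ and $h_m$ do not exceed their pseudohomogeneous values at the same $c$.*

The last inequality in (10) holds because $(\ln S)''=-h/h_m$ and $h$ increases. The rest is proved in three steps.

*Elimination of the activity spectrum.* By (7), $N''=\Psi''v^2+pN'$, and therefore
$$
\Bigl(\tfrac12h^2+pN-N'\Bigr)'=-\Psi''(I)\,v^2\ge0 .
$$
The expression in brackets vanishes at $-\infty$ by (8). Consequently
$$
0\le N'\le\tfrac12h^2+pN, \tag{11}
$$
with equality on the right in the pseudohomogeneous case.

Introduce the scale-invariant quantities $\xi=-p/\sqrt h$ and $K=h'/h^{3/2}$. They satisfy
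$$
\xi'=\sqrt h\,\bigl(1-\tfrac12\xi K\bigr),\qquad K'=\sqrt h\,\bigl(N'/h^2-\tfrac32K^2\bigr). \tag{12}
$$
Inequality (11) says that $0\le N'/h^2\le\frac12-\xi K$. Hence $\xi'\ge\frac34\sqrt h$, and $\xi$ increases from $-\infty$ to $\infty$. Taking $\xi$ as the variable, we obtain
$$
\frac{dK}{d\xi}\le R(\xi,K)\equiv\frac{1-2\xi K-3K^2}{2-\xi K}. \tag{13}
$$
By (8), $K\le c/\sqrt h=(1+o(1))|\xi|$ as $\xi\to-\infty$.

The pseudohomogeneous function $K_0(\xi)$ satisfies (13) with equality. Also $K_0\sim|\xi|$ at $-\infty$, because $N\sim ch$ in that case. For the first iteration, direct calculation shows that $K_1(\xi)$ is the positive root of $K_1^2+\xi K_1=1$. Thus $K_1\sim|\xi|$ at $-\infty$, and
$$
\frac{dK_1}{d\xi}=-\frac{K_1^2}{1+K_1^2}>-1=R(\xi,K_1).
$$

*Comparison in the plane $(\xi,K)$.* Let $(K_a,K_b)$ be either $(K,K_0)$ or $(K_0,K_1)$, and put $W=K_a-K_b$. Then $dW/d\xi\le AW$, where $A$ is the mean, over the segment between $K_b$ and $K_a$, of
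$$
\frac{\partial R}{\partial K}=\frac{3\xi(K^2-1)-12K}{(2-\xi K)^2}.
$$
The denominator does not vanish, since $\xi K<1$ on that segment.

Suppose that $W>0$ at some point. As $W\exp(-\int A\,d\xi)$ does not increase, $W>0$ at all smaller $\xi$. Then both $K_a$ and $K_b$ are equivalent to $|\xi|$ at $-\infty$, so $A=-(3+o(1))/|\xi|$. For large negative $\xi$ this gives $dW/d\xi\le-2W/|\xi|$, which means that $W/\xi^2$ does not increase. Hence $W$ grows at least as $\xi^2$ when $\xi\to-\infty$. This contradicts $K_a=O(|\xi|)$, and we conclude that
$$
K(\xi)\le K_0(\xi)\le K_1(\xi)\quad\text{for all }\xi. \tag{14}
$$

*Return to the variable $y$.* By (12),
$$
\frac{d\ln h}{d\xi}=\frac{K}{1-\xi K/2},
$$
which increases with $K$. So $h_a/h_b$ is a nonincreasing function of $\xi$. At equal $c$ it tends to 1 at $-\infty$, because $h=p^2/\xi^2$. Therefore $h$ and $N=Kh^{3/2}$ do not exceed their pseudohomogeneous values at the same $\xi$. Taking $\xi=0$ and $\xi\to\infty$ proves the second part of the statement.

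Now pass to the variable $y$ for each of the two functions. This leaves $\xi$ and $K$ unchanged, makes $h=1$ at $\xi=0$, and turns $p$ into $(\ln S)'$. We have $h_a\ge h_b$ for $\xi<0$ and $h_a\le h_b$ for $\xi>0$. Since $p=-\xi\sqrt h$, it follows that $p_a(\xi)\ge p_b(\xi)$ everywhere.

Both slopes decrease to $-\infty$. A value $q$ taken by $p_b$ at $\xi_b$ is therefore taken by $p_a$ at some $\xi_a\ge\xi_b$, and both points have the sign of $-q$. From $h=q^2/\xi^2$ we find that, at equal slopes, $h_a\ge h_b$ for $q>0$ and $h_a\le h_b$ for $q<0$. The slope $q$ is attained at $y(q)=-\int_0^q dq'/h$, so $y_a(q)\ge y_b(q)$. Thus $p_a(y)\ge p_b(y)$ for all $y$, and (10) is proved. ∎

Integration of (10) gives
$$
S_1\le S_0\le S\le e^{-y^2/2}\quad(y\ge0),\qquad e^{-y^2/2}\le S\le S_0\le S_1\quad(y\le0). \tag{15}
$$

Inequality (10) says more than (15): the ratios of these functions are monotone. When normalized to unit area, any two of them cross only once, so their distribution functions are ordered. This is the usual property of the likelihood ratio order [11]. Hence
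$$
\frac1{\sqrt{2\pi}}\int_{-\infty}^ye^{-x^2/2}dx\;\le\;\frac{\ln\theta(z,w)}{\ln\theta(\infty,w)}=\frac{I}{I_\infty}\;\le\;\frac{\int_{-\infty}^yS_0}{\int_{-\infty}^\infty S_0}\;\le\;1-e^{-e^y}. \tag{16}
$$
So the course of exhaustion of every sort of centers also lies within universal limits.

From (5), (15) and (16) we have
$$
\frac12\le\frac{I_m}{I_\infty}\le1-\frac1e,\qquad N_\infty\le2N_m,\qquad \int_{-\infty}^\infty S\,dy\le e-1+\sqrt{\pi/2}. \tag{17}
$$
In the pseudohomogeneous case (11) gives $bv_m=h_m^2/2$, while $N_m=bI_m$. Therefore, for every activity spectrum,
$$
K_m\le K_0(0)=\frac12\int_{-\infty}^0S_0\,dy\le\frac{e-1}2<0.86. \tag{18}
$$
Finally, $|(\ln S)'''|=N/h_m^{3/2}\le2K_m$. The distance from the Gaussian is thus controlled by one number:
$$
|(\ln S)'+y|\le K_my^2,\qquad |\ln S+y^2/2|\le K_m|y|^3/3. \tag{19}
$$

## 5 Calculation of the number of droplets

By (1), the single number $I_\infty$ determines the final numbers of droplets on all sorts of centers. Define two explicit increasing functions, both linear in the activity spectrum:
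$$
L(J)=\int_0^\infty s\,\Psi(Je^{-s})\,ds,\qquad
B(J)=\int_0^1\sigma(u)\,\frac{1-u}{u}\,\Psi\bigl(J(1-e^{-u})\bigr)\,du, \tag{20}
$$
where $\sigma(u)=u-1-\ln u$. They are finite by (4) and range from $0$ to $\infty$. Put also
$$
s=\delta_m-\delta,\qquad \Lambda=\frac12\int_{z<z_m}s^2\,dN .
$$

**Statement 2.** *For every activity spectrum,*
$$
\tfrac13c^3<\Lambda\le\tfrac49c^3, \tag{21}
$$
$$
\tfrac14c^3<L(e^{\delta_m}/c)\le\tfrac49c^3, \tag{22}
$$
$$
\tfrac13c^3<B(I_\infty)<0.63\,c^3. \tag{23}
$$
*For log-concave spectra the three quantities are at least $\frac5{12}c^3$, $\frac{13}{36}c^3$ and $\frac5{12}c^3$, respectively. If $N_\infty/c^3\to0$, then $(B(I_\infty)-\Lambda)/c^3\to0$ uniformly over all spectra.*

*Proof of (21).* For $z<z_m$ we use $p\in(0,c)$ as the variable, so that $dp=-h\,dz$ and $s=\int_0^pq\,dq/h(q)$. Integrate by parts twice, with $s'=-p$ and $N=h'$. The boundary terms vanish by Section 3, and
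$$
\Lambda=\int_{-\infty}^{z_m} spN\,dz=\int_0^c(p^2+sh)\,dp=\frac{c^3}3+\int_0^cq\int_q^c\frac{h(p)}{h(q)}\,dp\,dq. \tag{24}
$$
This gives the lower bound. Further, (7) yields
$$
h^2(p)=2\int_p^cN(q)\,dq, \tag{25}
$$
where $N$ decreases in $q$. So $h^2/(c-p)$ decreases in $p$.

For a log-concave spectrum, $N'/N=(I\Psi'/\Psi)(v/I)$ is a product of two positive nonincreasing functions of $z$. Then $N$ and $h=\int N\,dz$ are log-concave. Since $c-p=\int h\,dz$, the ratio $h/(c-p)$ does not decrease in $p$. Thus, for $q<p$,
$$
\frac{h(p)}{h(q)}\le\sqrt{\frac{c-p}{c-q}}\quad\text{always},\qquad
\frac{h(p)}{h(q)}\ge\frac{c-p}{c-q}\quad\text{for log-concave spectra}. \tag{26}
$$
The inner integral in (24) is accordingly at most $\frac23(c-q)$, and in the log-concave case at least $\frac12(c-q)$. As $\int_0^cq(c-q)\,dq=c^3/6$, we obtain the constants $\frac49$ and $\frac5{12}$.

The same integration by parts, together with (26) at $q=0$, gives an estimate needed below:
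$$
\int_{z<z_m}s\,dN=\int_0^\infty N\,ds=\int_0^ch\,dp\le\tfrac23\,c\,h_m. \tag{27}
$$

*Proof of (22).* On the rising branch $v=v_me^{-s}$, and (5), (8) give $(p/c)N\le\Psi(v/c)\le N$. Multiply by $s$ and integrate over $s$:
$$
\Lambda\ge L(v_m/c)\ge\frac1c\int_{-\infty}^{z_m} sp^2N\,dz=\frac1c\int_0^c(p^3+2psh)\,dp>\frac{c^3}4 .
$$
For a log-concave spectrum (26) adds
$$
2\int_0^cpsh\,dp\ge2\int_0^c\frac q{c-q}\int_q^cp(c-p)\,dp\,dq=\frac{c^4}9,
$$
and $\frac14+\frac19=\frac{13}{36}$.

*Proof of (23).* The task is to express $s$ through $I/I_\infty$. Put
$$
u=-\ln(1-I/I_\infty),\qquad H=u'=\frac v{I_\infty-I},\qquad \ell=H/u .
$$
We first show that $\ell$ does not increase and that $\ell\le c$.

Let $\kappa=\sqrt h\,K_1(\xi)$, the positive root of $\kappa^2-p\kappa=h$. Differentiation and (14) give
$$
(2\kappa-p)\,\kappa'=N-\kappa h=h^{3/2}(K-K_1)\le0 .
$$
So $\kappa$ does not increase, and $\kappa\le\kappa(-\infty)=c$.

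The function $a=\kappa-p=h/\kappa>0$ obeys $a'\le h=a\kappa$, whence $(v/a)'\ge(v/a)(p-\kappa)=-v$. Integrating from $z$ to $\infty$, we get $v/a\le I_\infty-I$, that is, $H\le a$. (For Gaussian $v$ this is Birnbaum's bound on the Mills ratio [12].) It follows that
$$
(\ln H)'=p+H\le\kappa\le c,\qquad(\ln H)''=-h+H(p+H)\le-h+a\kappa=0 .
$$
Thus $H$ is log-concave and $H'\le cH$. Since $u=\int_{-\infty}^zH$, both properties of $\ell$ follow.

Now $v=I_\infty\ell\,ue^{-u}$, or equivalently
$$
\sigma(u)=s+\ln\frac{\ell I_\infty}{e\,v_m}.
$$
At $z_m$ the logarithm equals $\sigma(u_m)\ge0$. The properties of $\ell$ then give
$$
s\le\sigma(u)\le s+D\quad(z\le z_m),\qquad D=\ln\frac{cI_\infty}{e\,v_m}. \tag{28}
$$

Integration by parts in (20) yields $B(I_\infty)=\frac12\int_{u<1}\sigma^2dN$. By (17), $\ln2\le u_m\le1$. On the interval $u_m\le u\le1$ we have $\sigma\le\sigma(\ln2)<0.06$, and $N$ grows there by at most $N_m$. With (27) and (28) we obtain
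$$
0\le B(I_\infty)-\Lambda\le\tfrac23\,c\,h_mD+\tfrac12N_mD^2+0.0018\,N_m .
$$

Put $\omega=\sqrt{h_m}/c=\kappa(z_m)/c\le1$. By (18), $N_m\le0.86\,\omega^3c^3$. Since $I_\infty=v_mh_m^{-1/2}\int S\,dy$, (17) gives $D\le\ln(\mu/\omega)$ with $\mu=1.094>(e-1+\sqrt{\pi/2})/e$. Hence
$$
0\le\frac{B(I_\infty)-\Lambda}{c^3}\le\frac23\,\omega^2\ln\frac\mu\omega+0.43\,\omega^3\ln^2\frac\mu\omega+0.0016\,\omega^3. \tag{29}
$$
On $0<\omega\le1$ the maxima of the three terms are
$$
\frac{\mu^2}{3e}<0.1468,\qquad 0.43\cdot\frac{4\mu^3}{9e^2}<0.0339,\qquad 0.0016 .
$$
Their sum together with $\frac49$ is less than $0.63$. This proves (23), and its log-concave version follows from $B(I_\infty)\ge\Lambda$. By (25), $\omega^4\le2N_\infty/c^3$, so (29) also proves the last assertion. ∎

The practical recipe is the following. Let $J(c)$ be the root of
$$
B(J)=0.47\,c^3. \tag{30}
$$
Since $0.47\cdot0.89^3<\frac13$ and $0.47\cdot1.11^3>0.63$, for every spectrum and all $w$ simultaneously
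$$
\exp\bigl(-e^wJ(1.11c)\bigr)<\theta(\infty,w)<\exp\bigl(-e^wJ(0.89c)\bigr). \tag{31}
$$
The error is expressed through $c$ because $I_\infty$ itself can depend on $c$ exponentially.

For log-concave spectra one should replace $0.47$ by $0.516$. The factors in (31) then become $1.07$ and $0.93$. In this class $\Psi(aJ)/\Psi(J)$ does not decrease in $J$ for $a<1$, so $B/\Psi$ does not decrease either. Hence $N_\infty/\Psi(J)$ lies between $1$ and $B(I_\infty)/B(J)$, and the total number of droplets satisfies
$$
0.80<N_\infty/\Psi(J(c))<1.23 .
$$

When $N_\infty\ll c^3$, the size spectrum is much wider than $1/c$, and $0.63$ is replaced by $\frac49+o(1)$. With a suitable constant in (30), the limiting uncertainty in $c$ is then about $\pm4.8\%$ for arbitrary spectra and $\pm1.1\%$ for log-concave ones.

## 6 Advantages of the method

The equation for $I_\infty$ is additive over the centers. For $b=0$ we can write $B(J)=\int k_B(w+\ln J)\,\eta(dw)$, and (20) gives $k_B(U)\sim U^2/2$ as $U\to\infty$. The next statement shows how much room is left for improvement.

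**Statement 3.** *The boundaries $(\ln S_0)'$ and $-y$ in (10), both constants in (21), and the lower constant in (23) are optimal. Suppose that a function $k\ge0$ and positive constants $\alpha,\beta$ satisfy*
$$
\alpha c^3\le\int k(w+\ln I_\infty)\,\eta(dw)\le\beta c^3
$$
*for all $c$ and all spectra with $b=0$. Then $\beta/\alpha\ge4/3$.*

The boundary $S_0$ is attained at $\Psi=bI$. The other assertions follow from two examples.

*One sort of centers.* Take $c=1$ and $\varepsilon\to0$ centers of activity $0$. On every half-line $z\le Z$ we have $G,G'=O(\varepsilon)$. So $p(Z)\to1$ and $N(Z)/\varepsilon\to1-\exp(-e^Z)$. As $Z$ is arbitrary, $N/\varepsilon\to1$ at every fixed slope $p<1$.

By (25), $h^2(p)\sim2\varepsilon(1-p)$. Dominated convergence in (24) gives $\Lambda\to\frac49$, and by (29) also $B(I_\infty)\to\frac49$. Moreover, $K_m\sim\varepsilon/(2\varepsilon)^{3/4}\to0$, so the Gaussian boundary is approached by (19).

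*A long tail.* Take $\eta(dw)=w^{-3}dw$ on $[w_1,w_2]$ with $w_1\ge1$. By (23) and the continuity of $I_\infty$, we can choose $c$ so that $I_\infty=1$. Let $w_2\to\infty$. Then $B(1)\sim\frac12\ln w_2$, so $c\to\infty$, while $N_\infty\le\frac12$.

For $z\le z_m$, (28) gives $I\le u\le e^{-\sigma(u)}\le e^{-s}$. Therefore
$$
N\le\int_1^\infty\min(1,e^{w-s})\,\frac{dw}{w^3}\le\frac C{(1+s)^2}
$$
with an absolute constant $C$. The slope $p$ increases with $s$, so $h=\int_s^\infty N\,ds'/p$ satisfies $sh\le C/p$. Also $sh\le p^2/2$, because $h$ decreases in $p$. By (24),
$$
\Lambda-\tfrac13c^3\le\tfrac16+C\ln c .
$$
Thus $\Lambda/c^3\to\frac13$, and by (29) also $B(I_\infty)/c^3\to\frac13$.

*An arbitrary function $k$.* In the first example, rescaled to a fixed number of centers and variable $c$, the quantity $U=\ln I_\infty$ takes all large values. Hence $k(U)\le(\frac94\beta+o(1))\,k_B(U)$ as $U\to\infty$. Apply this to the second example, letting first $w_2\to\infty$ and then $w_1\to\infty$. We get $\alpha\le\frac94\beta\cdot\frac13$, as required. ∎

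The ratio $4/3$ is exactly the one given by Statement 2 for $N_\infty\ll c^3$. Both examples belong to this regime, so no additive law can do better there.

Consider finally the spectrum studied in [1]:
$$
\eta(dw)=\eta_0\exp(-Qe^w)\,dw,\qquad\Psi(I)=\eta_0\ln(1+I/Q).
$$
It is log-concave, and its only essential parameter is $\varepsilon=\eta_0/c^3$. From (20),
$$
L(J)\sim B(J)\sim\tfrac16\eta_0\ln^3(J/Q)\qquad(J/Q\to\infty).
$$
By (22), the limit $Q\to0$ at $\delta_m=0$ and fixed $c$, which is the difficult one in [1], corresponds to $\varepsilon\to0$. In this limit (22) and (23) show that both $U_m=\ln(v_m/(cQ))$ and $\ln(I_\infty/Q)$ are of exact order $\varepsilon^{-1/3}$. Hence $N_\infty/c^3=O(\varepsilon^{2/3})$, and Statement 2 gives
$$
(5/2)^{1/3}-o(1)\le\frac{N_\infty}{c\,\eta_0^{2/3}}\le(8/3)^{1/3}+o(1). \tag{32}
$$
The coefficient is thus confined between $1.357$ and $1.387$.

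The second iteration (6), built on the ideal supersaturation, gives instead $\eta_0\ln(1+1/\varepsilon)$. Its ratio to the true number tends to zero. To avoid this failure, [1] must transfer the early droplets into an external supersaturation that is assumed known. Equation (30) needs no such separation.

The Gaussian limit predicted in [1] can now be proved with a rate. By (27) and $N\ge\Psi(v/c)$,
$$
\tfrac23\,c\,h_m\ge\int_0^\infty\Psi(v_me^{-s}/c)\,ds\ge\tfrac12\eta_0U_m^2 .
$$
So $h_m/c^2$ is at least of order $\varepsilon^{1/3}$, and $K_m=N_m/h_m^{3/2}=O(\varepsilon^{1/6})$. By (19),
$$
|\ln S(y)+y^2/2|\le\text{const}\cdot\varepsilon^{1/6}|y|^3\quad\text{for all }y .
$$

## 7 Concluding remarks

The universality observed in [1] does not depend on a flat or smooth distribution of activities. Its source is the concavity of $\Psi$: exhaustion can only reduce the number of droplets produced per unit of exposure. This property alone gives inequality (13), the optimal boundaries of the size spectrum, and equation (30) with one error bound for all activity spectra.

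The statements are exact for the system (1)–(3). They do not estimate the physical error of the linearizations, which grows with the duration of nucleation. They also do not cover other growth laws or a dependence of $\Gamma$ on the activity. The constants $\frac14$ in (22) and $0.63$ in (23) are not claimed to be optimal. For a single known case, such as the pseudohomogeneous one, a special approximation [5] can be more accurate than (30).
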